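\documentclass[11pt]{article}
\usepackage{times, amsfonts, amsmath, amssymb, latexsym}
\usepackage[margin=1in]{geometry}

\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Pb{\overline{\Phi}}
\def\Xb{\overline{X}}
\def\per{\operatorname{per}}
\def\eps{\varepsilon}
\def\qed{\hfill$\Box$}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{A distribution-free normal tail bound for empirically standardized sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Normal tail bounds for empirically centered and Studentized sums are known when the observations are
normal or symmetric. This paper shows that the distribution can be arbitrary if the variance is estimated by two
thirds of the pooled estimate plus one third of the sandwich estimate. For every contrast of exchangeable
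observations, every sample size and every $x>0$, the resulting statistic exceeds $x$ with probability at most
$1+C/x^2$ times the standard normal tail, where $C$ is an absolute constant. No moments are required.
With any other mixing proportion even the sub-Gaussian bound fails. The bound holds for all linear
permutation statistics, and a lower bound identifies exactly when it is asymptotically attained.
Its consequences include a version of the Rademacher--Gaussian tail comparison for arbitrary
independent summands, distribution-free chi-square tail bounds for multivariate statistics, and a scan
statistic that attains the Gaussian detection boundary for every noise distribution with finite variance.
\end{abstract}

\section{Introduction}

Scan statistics and other multiple testing procedures evaluate standardized sums far out in their tails, where
the central limit theorem gives no guarantee. They need finite sample bounds that are close to the
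normal tail $\Pb(x):=\Pr({\rm N}(0,1)>x)$ and that remain valid when location and scale are estimated from the data.
Walther~(2022) asked which empirical standardizations admit such bounds and found one for each of three models.
Let ${\bf b}\in\R^n$ be a {\sl contrast}, i.e.\ $\sum_i b_i=0$ and $\sum_i b_i^2=1$.
For normal observations, Studentizing $\sum_i b_iX_i$ with the sample variance gives the bound $\Pb(x)$
for $x\ge2.5$ and $n\ge10$.
For symmetric observations, a self-normalized two-sample statistic satisfies the bound $(1+O(1/x))\Pb(x)$.
For exponential families, the root of the two-sample likelihood ratio statistic satisfies the bound
$(4+2x^2)e^{-x^2/2}$. The last bound exceeds the normal tail by a factor of order $x^3$, and Walther posed the problem of
obtaining a bound of normal order in that setting.

This paper shows that a single standardization gives such a bound for all distributions at once. Define
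\begin{equation}\label{Tb}
T({\bf b})\ :=\ \frac{\sum_{i=1}^n b_iX_i}{\sqrt{\ \frac13\sum_{i=1}^n b_i^2(X_i-\Xb)^2
\ +\ \frac{2}{3n}\sum_{i=1}^n (X_i-\Xb)^2\ }},
\end{equation}
with $0/0:=0$. The denominator mixes the sandwich and the pooled estimates of the variance. There is an absolute constant $C$ such that
\begin{equation}\label{main}
\Pr\bigl(T({\bf b})\ge x\bigr)\ \le\ \Bigl(1+\frac{C}{x^2}\Bigr)\,\Pb(x)\qquad\mbox{for all }x>0
\end{equation}
whenever $X_1,\ldots,X_n$ are i.i.d.\ or just exchangeable. The observations may be skewed, discrete or without a mean,
and $x$ is not restricted in terms of $n$ or ${\bf b}$. The bound does not come from inflating the denominator:
for i.i.d.\ observations with finite variance and $\max_i|b_i|\to0$, the statistic is asymptotically equivalent to
the usual $t$-statistic.

Section~\ref{perm} derives (\ref{main}) from a two-sided estimate for permutation statistics and shows that the
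weights $\frac13$ and $\frac23$ cannot be changed. Section~\ref{indep} treats independent summands,
Section~\ref{multi} gives chi-square bounds, and Section~\ref{scan} applies the result to scanning.
The bound (\ref{main}) covers every exponential family, but it does so by changing the statistic; nothing is claimed
here about the likelihood ratio statistic itself. Heteroscedastic observations with an unknown center of symmetry,
which Walther also treats, are not exchangeable and are not covered.

\section{Normal tail bounds for permutation statistics and Studentized contrasts}\label{perm}

It is natural to work with the linear permutation statistics of Hoeffding~(1951). Let $(a_{ij})$ be a non-zero real
$n\times n$ matrix that is {\sl doubly centered}, i.e.\ all of its rows and columns sum to zero.
For a uniformly distributed permutation $\pi$ of $\{1,\ldots,n\}$ set
\begin{equation}\label{Tdef}
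W:=\sum_{i}a_{i\pi(i)},\qquad V^2:=\sum_i a_{i\pi(i)}^2,\qquad \sigma^2:=\frac1n\sum_{i,j}a_{ij}^2,\qquad
T:=\frac{W}{\sqrt{\frac13V^2+\frac23\sigma^2}}.
\end{equation}
Any matrix can be doubly centered by subtracting row and column effects, which changes $W$ only by a constant.

\begin{Theorem}\label{thm1}
There are absolute constants $C,c>0$ such that for every such matrix and every $x>0$
$$
1-C\Bigl(\Delta(x)+\frac1{x^2}\Bigr)\ \le\ \frac{\Pr(T\ge x)}{\Pb(x)}\ \le\ \Bigl(1+\frac{C}{x^2}\Bigr)e^{-c\Delta(x)},
$$
where
$$
\Delta(x):=\frac1n\sum_{i,j}\min\Bigl\{\Bigl(\frac{xa_{ij}}{\sigma}\Bigr)^4,\Bigl(\frac{xa_{ij}}{\sigma}\Bigr)^2\Bigr\}.
$$
The same bounds hold for $-T$.
\end{Theorem}

Hence along any sequence of matrices and thresholds $x\to\infty$, the tail of $T$ is equivalent to the normal tail if
and only if $\Delta(x)\to0$. When the normal approximation fails, it fails on the conservative side.

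\begin{Corollary}\label{cor1}
The bound (\ref{main}) holds for all exchangeable $X_1,\ldots,X_n$ and all contrasts ${\bf b}$.
If the $X_i$ are i.i.d.\ from a fixed non-degenerate distribution with finite fourth moment, then
$\Pr(T({\bf b})\ge x)/\Pb(x)\to1$ whenever $x\ge0$ and $(1+x)^4\sum_ib_i^4\to0$.
\end{Corollary}

The empirically centered sum $\sum_{i\in I}(X_i-\Xb)$ corresponds to the {\sl two-sample contrast}
\begin{equation}\label{bI}
b_i^I\ :=\ \frac{1(i\in I)-|I|/n}{\sqrt{|I|(1-|I|/n)}}.
\end{equation}
For $|I|\le n/2$ the bound is then asymptotically attained throughout $x=o(|I|^{1/4})$.

Earlier results for permutation statistics are of two kinds. Hoeffding and Bernstein inequalities hold for all $x$,
but they involve a bound on the summands and lack the factor $1/x$ of the normal tail. See Barber~(2024), who
also reviews the case of general matrices, and Lee and Kim~(2026).
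Cram\'er-type theorems have the correct factor, but they hold for a range of $x$ that depends on moments or on bounds
for the summands. See Hu et al.~(2007) for finite populations, Chen et al.~(2013) and Liu and Zhang~(2023) for
permutation statistics, and Chang et al.~(2016) for two-sample $t$-statistics.
For the pooled or the sandwich estimate alone, some restriction of this kind is unavoidable:

\begin{Proposition}\label{weights}
For $p\in[0,1]$ let $T_p({\bf b})$ be (\ref{Tb}) with the weights $\frac13,\frac23$ replaced by $p,1-p$.
If $p\ne\frac13$, then there is $\eps>0$ such that for arbitrarily large $x$
$$
\Pr\bigl(T_p({\bf b})\ge x\bigr)\ \ge\ \exp\bigl(-(1-\eps)x^2/2\bigr)
$$
for some $n$, some two-sample contrast and some i.i.d.\ Bernoulli observations.
\end{Proposition}

The weights come from the inequality
\begin{equation}\label{delyon}
\exp\Bigl(y-\frac{y^2}{6}\Bigr)\ \le\ 1+y+\frac{y^2}{3},\qquad y\in\R,
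\end{equation}
which Delyon~(2009) used to obtain exponential inequalities for martingales; see also Bercu and Touati~(2019).
The two sides of (\ref{delyon}) agree to third order, so the effect of skewness cancels. The proof of
Theorem~\ref{thm1} shows that the remaining gap, which is of order $\min(y^4,y^2)$, is large enough to
compensate for the random denominator, for the dependence and for the discreteness of the sum.

\medskip
{\sl Remark:} The proof does not give a numerically useful value of $C$. A fully explicit bound, without the factor $1/x$,
holds for a denominator that agrees with the one in (\ref{Tdef}) to first order at $V=\sigma$. Put
\begin{equation}\label{h}
h:=\frac1{n-1}\sum_{\ell=2}^n\frac1\ell,\qquad \kappa_n:=\frac{\sqrt{1+2h}}{1-h},
\end{equation}
so that for example $\kappa_{100}<1.09$ and $\kappa_{10000}<1.002$.

\begin{Proposition}\label{explicit}
For all $\lambda\in\R$ and $x>0$,
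$$
\Ex\exp\Bigl\{\lambda W-\frac{\lambda^2\kappa_n^2}{2}\Bigl(\frac13V^2+\frac23\sigma^2\Bigr)\Bigr\}\le1
\qquad\mbox{and}\qquad
\Pr\Bigl(W\ge\kappa_n x\,\frac{V^2+5\sigma^2}{6\sigma}\Bigr)\le e^{-x^2/2}.
$$
\end{Proposition}

The first inequality is the canonical assumption of de la Pe\~na et al.~(2009), so their results under that assumption
apply to permutation statistics.

\section{Normal tail bounds for self-normalized sums without symmetry}\label{indep}

Efron~(1969) suggested that self-normalized sums of symmetric random variables have tails that are essentially no
larger than normal. This reduces to a statement about weighted Rademacher sums, for which
Bentkus and Dzindzalieta~(2015) proved the bound $3.18\,\Pb(x)$ and Pinelis~(2012) proved the bound $(1+O(1/x))\Pb(x)$.
Theorem~\ref{thm1} gives a bound of the latter type for arbitrary summands:

\begin{Corollary}\label{cor2}
Let $\xi_1,\ldots,\xi_m$ be independent with mean zero and $B^2:=\sum_i\Ex\xi_i^2\in(0,\infty)$. Then both bounds
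of Theorem~\ref{thm1} hold for
$$
T:=\frac{\sum_i\xi_i}{\sqrt{\frac13\sum_i\xi_i^2+\frac23B^2}},\qquad
\Delta(x):=\sum_i\Ex\min\Bigl\{\Bigl(\frac{x\xi_i}{B}\Bigr)^4,\Bigl(\frac{x\xi_i}{B}\Bigr)^2\Bigr\}.
$$
The factor $1+C/x^2$ cannot be replaced by $1+o(1/x^2)$, either here or in Theorem~\ref{thm1}.
\end{Corollary}

For weighted Rademacher variables the denominator equals $B$.
The closest earlier result for asymmetric summands is Theorem~2.1 of Gao et al.~(2022), which extends the moderate deviation theorem of
Jing et al.~(2003) to general denominators. Its skewness correction vanishes for the above denominator. That theorem
requires third moments and a restricted range of $x$, and the sign of its remainder is not determined, so it does
not give a bound that is uniform over distributions.

\section{Chi-square tail bounds for multivariate statistics}\label{multi}

Now let $a_{ij}\in\R^q$ be a doubly centered array, and set
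$$
{\bf W}:=\sum_ia_{i\pi(i)},\qquad {\bf V}:=\sum_ia_{i\pi(i)}a_{i\pi(i)}^T,\qquad
{\bf \Sigma}:=\frac1n\sum_{i,j}a_{ij}a_{ij}^T.
$$

\begin{Theorem}\label{thm2}
There is a constant $C_q$, depending only on $q$, such that for every such array and every $x>0$
$$
\Pr\Bigl({\bf W}^T\bigl(\tfrac13{\bf V}+\tfrac23{\bf\Sigma}\bigr)^{-1}{\bf W}\ \ge\ x^2\Bigr)\ \le\ C_q\,\Pr(\chi_q^2\ge x^2).
$$
If ${\bf\Sigma}$ is singular, the inverse is taken on its range.
\end{Theorem}

The choice $a_{ij}=b_i(X_j-\Xb)$ with exchangeable $X_j\in\R^q$ gives a version of Hotelling's two-sample statistic.
The same choice with real $X_j$ and $b_i\in\R^q$ tests $q$ contrasts simultaneously, as in the analysis of variance.
Tensor products of centered indicator vectors give a test of independence in an $r\times s$ table with $q=(r-1)(s-1)$,
with no condition on the expected cell counts. In each case the bound has the degrees of freedom of the classical limit
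law. Pinelis~(1994) proved a bound of this form for the one-sample Hotelling statistic under symmetry,
with a constant that does not depend on $q$. Whether $C_q$ can be taken free of $q$ is left open.

\section{Scanning observations having an unknown distribution}\label{scan}

Consider the problem of detecting an elevated mean on an unknown interval $I\subset(0,n]$ when the baseline,
the variance and the shape of the noise distribution are all unknown. The Bonferroni scan of Walther and Perry~(2022)
applies a weighted union bound to a sparse collection of intervals, so it only needs a tail bound for each interval.
The following variant is convenient.

Let $\ell_0:=\lfloor\log_2(n/4)\rfloor$. For $0\le\ell\le\ell_0$ put $\lambda_\ell:=\log(n/2^\ell)$, and let ${\cal J}_\ell$
consist of the intervals $(j,k]\subset(0,n]$ with $2^{\ell-1}\le k-j\le2^{\ell+1}$ whose endpoints are multiples of
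$\lceil2^\ell/\lambda_\ell\rceil$. Given $\alpha\in(0,1)$, define $z_\ell>0$ by
$$
\Bigl(1+\frac{C}{z_\ell^2}\Bigr)\Pb(z_\ell)\ =\ \frac{\alpha}{(\ell_0-\ell+1)(\ell_0-\ell+2)\,\#{\cal J}_\ell},
$$
with $C$ from (\ref{main}). The scan rejects if $T({\bf b}^J)\ge z_\ell$ for some $\ell$ and some $J\in{\cal J}_\ell$.
Each $T({\bf b}^J)$ is computed in constant time from the cumulative sums of the $X_i$ and the $X_i^2$.

\begin{Theorem}\label{thm3}
The scan has level at most $\alpha$ for every $n\ge4$ and all exchangeable $X_1,\ldots,X_n$.

Let $X_i=\mu_0+\mu\,1(i\in I)+\eps_i$, where the $\eps_i$ are i.i.d.\ from a fixed distribution with variance
$\sigma^2\in(0,\infty)$, and where $\mu$ and $I$ depend on $n$ with $|I|/n\to0$. Then the power tends to 1 in each of the
following cases:
\begin{itemize}
\item[(a)] $|I|/\log n\to\infty$ and $\mu\sqrt{|I|}/\sigma\ge\sqrt{(2+\eta)\log(n/|I|)}$ for a fixed $\eta>0$.
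\item[(b)] $\Ex\eps_1^4<\infty$, $|I|\ge(\log n)^{3/2}$ and $\mu\sqrt{|I|}/\sigma-\sqrt{2\log(n/|I|)}\to\infty$.
\end{itemize}
\end{Theorem}

The constant 2 cannot be improved for normal noise, even if $\mu_0$ and $\sigma$ are known; see D\"umbgen and Spokoiny~(2001)
and the discussion in Walther and Perry~(2022). Walther~(2022) attains the boundary in (b) for symmetric log-concave noise
and $(\log n)^2\le|I|\le\sqrt{n/\log n}$. Arias-Castro et al.~(2018) calibrate the scan by permutation and prove first order
optimality in exponential families. Theorem~\ref{thm3} needs neither a shape assumption nor resampling.
If the plain normal critical values are used, i.e.\ $C$ is replaced by 0 in the definition of $z_\ell$, then the
statements about power remain true and the level is at most $\alpha(1+C/\min_\ell z_\ell^2)$.

\section{Proofs}

Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line, and the constants in
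$O(\cdot)$ are absolute. The standard normal density is $\phi$, and $\per$ denotes the permanent.

\subsection{Proof of Theorem~\ref{thm1}}

Replacing $a_{ij}$ by $-a_{ij}$ changes the sign of $T$, so it suffices to treat the right tail.
Fix $x>0$ and put $y_{ij}:=xa_{ij}/\sigma$. Write $y_*:=\min(|y|,1)$ and
$\langle g(y)\rangle:=\frac1n\sum_{i,j}g(y_{ij})$. Then $\langle y\rangle=0$, $\langle y^2\rangle=x^2$, and
$$
\Delta:=\Delta(x)=\langle y^2y_*^2\rangle\le x^2,\qquad L:=\langle y^2y_*\rangle\le x\sqrt\Delta .
$$
If $\Delta\le x^2/2$, then $\langle y_*^2\rangle\ge x^2-\Delta\ge x^2/2$. Since $\langle1\rangle=n$, Jensen's inequality gives
\begin{equation}\label{basic}
n\ge\frac{x^2}2,\qquad \Delta\ge\frac{x^4}{4n},\qquad L^2\ge\frac{x^6}{8n}\qquad\mbox{if }\Delta\le\frac{x^2}2.
\end{equation}
Set $f(y):=y-y^2/6$ and
$$
U:=\sum_if(y_{i\pi(i)}),\qquad N:=\sum_iy_{i\pi(i)}^2-x^2,\qquad R:=\frac12\Bigl(\sqrt{x^2+N/3}-x\Bigr)^2.
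$$
The event $T\ge x$ means $\sum_iy_{i\pi(i)}\ge x\sqrt{x^2+N/3}=x^2+N/6-R$. Using $N\ge-x^2$ and
$18(1+\sqrt{2/3})^2>59$, one obtains
\begin{equation}\label{event}
\{T\ge x\}=\Bigl\{U\ge\frac56x^2-R\Bigr\},\qquad 0\le R\le\frac{N^2}{59x^2}.
\end{equation}

The proof combines exponential tilting with a Berry--Esseen bound under the tilted law. This is Cram\'er's
method, which was used for independent summands by Talagrand~(1995) and Jing et al.~(2003), among others.
Here the Laplace transforms are permanents and do not factorize. Lemmas~\ref{lem1} and~\ref{lem2} bound them for real
arguments, and Lemmas~\ref{lem3} and~\ref{lem4} treat complex arguments.

\begin{Lemma}\label{lem1}
Let $F(t):=te^{-h(t-1)}$ with $h$ from (\ref{h}). If $(A_{ij})$ is a non-negative $n\times n$ matrix with row averages $r_i$, then
$\Ex\prod_iF(A_{i\pi(i)})\le\prod_i\max(1,r_i)$.
\end{Lemma}

The proof averages over the order of the rows. This device is taken from the proof of Br\'egman's theorem by
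Radhakrishnan~(1997). Barber~(2024) uses it as well and arrives at the same $h$.

\medskip\noindent
{\bf Proof of Lemma~\ref{lem1}:} Since $F(t/r)\ge F(t)/r$ for $r\ge1$, one may assume that all $r_i\le1$.
Visit the rows in a uniformly random order. Let row $i$ select one of the unused columns $j$ with probability
proportional to $A_{ij}$, and stop if all of these entries vanish. Fix a permutation $\pi$ with
$t_i:=A_{i\pi(i)}>0$ for all $i$. Given the order, the procedure returns $\pi$ with probability $\prod_it_i/S_i$, where
$S_i$ is the sum of $A_{i\pi(k)}$ over the rows $k$ that are not visited before $i$.
The number $\ell$ of these rows is uniform on $\{1,\ldots,n\}$, and
$$
\Ex(S_i\mid\ell)\ \le\ t_i+\frac{\ell-1}{n-1}(n-t_i)\ =\ \ell\Bigl(1+(t_i-1)\frac{n-\ell}{\ell(n-1)}\Bigr).
$$
Hence $\Ex\log S_i\le\frac1n\log n!+h(t_i-1)$. By Jensen's inequality the procedure returns $\pi$ with
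probability at least $\frac1{n!}\prod_iF(t_i)$. These probabilities sum to at most 1. \qed

\medskip
The derivative of $\log(1+y+y^2/3)-f(y)$ is $y^3/(9+9y+3y^2)$. Therefore $1+y+y^2/3-e^{f(y)}$ is positive for $y\ne0$.
It is asymptotic to $y^4/36$ at zero and to $y^2/3$ at infinity. So there is $\delta\in(0,1)$ such that
\begin{equation}\label{gap}
e^{f(y)}\ \le\ 1+y+\frac{y^2}3-\omega(y)\quad\mbox{for all }y,\qquad\mbox{where }\omega(y):=\frac{y^2\min(y^2,\delta^2)}{37}.
\end{equation}
Put $w:=\langle\omega(y)\rangle$ and $\gamma:=\langle y^31(|y|\le\delta)\rangle$. Then
\begin{equation}\label{wm}
w\ge c\Delta,\qquad \gamma^2\le37x^2w,
\end{equation}
the latter by Cauchy--Schwarz. It will matter that the 37 in (\ref{wm}) is smaller than the 59 in (\ref{event}).

\begin{Lemma}\label{lem2}
There are absolute constants $\theta_0\in(0,\frac1{12}]$ and $n_0$ such that for $n\ge n_0$, $|\theta|\le\theta_0$ and all $x>0$
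$$
\log\Ex\, e^{U+\theta N}\ \le\ \frac{x^2}3+\theta\gamma-0.9\,w+Chx^2 .
$$
\end{Lemma}

\noindent
{\bf Proof of Lemma~\ref{lem2}:} Let $g(y):=e^{f(y)+\theta y^2}$ with $|\theta|\le\frac1{12}$. Then $g\le e^3$,
$|g(y)-1|\le C|y|$, and
$$
g(y)-e^{f(y)}\ =\ \theta y^2+\theta y^31(|y|\le\delta)+O(|\theta|\omega(y)).
$$
For $|y|\le\delta$ this is Taylor's theorem, and for $|y|>\delta$ it follows from
$|g(y)-e^{f(y)}|\le|\theta|y^2e^{y-y^2/12}$. If $\theta_0$ is small, then (\ref{gap}) gives $g(y)\le1+y+\psi(y)$, where
$$
\psi(y):=\Bigl(\frac13+\theta\Bigr)y^2+\theta y^31(|y|\le\delta)-0.9\,\omega(y)\ \in\ [0,y^2].
$$
For $n\ge n_0$ the function $F$ satisfies $F'\ge\frac12$ and $F''\ge-4h$ on $[0,50]$. Also $F(0)=0$, $F(1)=1$ and $F'(1)=1-h$.
So there is $A(y)\in[0,50]$ with $F(A(y))=g(y)$, and $|A(y)-1|\le2|g(y)-1|\le C|y|$. Taylor's theorem gives
$$
(1-h)(A(y)-1)\ \le\ g(y)-1+2h(A(y)-1)^2\ \le\ y+\psi(y)+Chy^2.
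$$
Apply Lemma~\ref{lem1} to $A_{ij}:=A(y_{ij})$. Since the rows of $(y_{ij})$ sum to zero and $\psi\ge0$,
$$
\log\Ex\prod_ig(y_{i\pi(i)})\ \le\ \frac{\langle\psi(y)\rangle+Chx^2}{1-h}\ \le\ \langle\psi(y)\rangle+Chx^2 .
$$
Subtracting $\theta x^2$ gives the claim. \qed

\medskip
The next lemma rests on Theorem~1.6 of Barvinok~(2017), which implies:
\begin{equation}\label{barv}
\begin{array}{c}
\mbox{If $Z$ is a complex $k\times k$ matrix and the sum of $|Z_{ij}-1|$ over each row}\\
\mbox{and over each column is at most $0.069\,k$, then $\per Z\ne0$.}
\end{array}
\end{equation}
Write ${\bf 1}$ for the matrix of ones.

\begin{Lemma}\label{lem3}
Let $k\ge6$ and let $E$ be a complex $k\times k$ matrix such that the average of $|E_{ij}|$ over each row and over each column
is at most $\frac1{50}$. Let $r_i$ and $c_j$ be the row and column averages of $E$. Then
$$
\Bigl|\log\frac{\per({\bf 1}+E)}{k!}-\frac1k\sum_{i,j}E_{ij}\Bigr|\ \le\
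C\Bigl(\sum_i|r_i|^{3/2}+\sum_j|c_j|^{3/2}+\frac1k\sum_{i,j}|E_{ij}|^3+\frac1{k^2}\sum_{i,j}|E_{ij}|^2\Bigr).
$$
The logarithm is the holomorphic branch on this convex set of matrices that vanishes at $E=0$.
\end{Lemma}

\noindent
{\bf Proof of Lemma~\ref{lem3}:} The branch exists by (\ref{barv}). Let $Z:={\bf 1}+tE$ with $0\le t\le1$, and write
$Z^{i|j}$ for $Z$ without row $i$ and column $j$. Let $Y$ be a square submatrix of $Z$ of size $k'\ge k-2$.
The row and column sums of $|Y_{ij}-1|$ are at most $k/50\le0.03k'$. Adding a complex number $\zeta$ with $|\zeta|\le0.03k'$ to
$Y_{ij}$ changes the permanent to $\per Y+\zeta\per Y^{i|j}$, which is non-zero by (\ref{barv}). Hence
$|\per Y^{i|j}|\le|\per Y|/(0.03k')$. Iterating gives
\begin{equation}\label{minors}
|\per Y|\le Ck^{-s}|\per Z|\quad\mbox{for each submatrix $Y$ of size $k-s$},\quad s=1,2,3.
\end{equation}
Put $\rho_{ij}:=k\per Z^{i|j}/\per Z$, so $|\rho_{ij}|\le C$. Since $\frac{d}{dt}\log\per Z=\frac1k\sum_{i,j}E_{ij}\rho_{ij}$,
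it suffices to bound $\frac1k\sum_{i,j}E_{ij}(\rho_{ij}-1)$ uniformly in $t$.
Let $\alpha_i$ and $\beta_j$ be the row and column averages of $|E_{ij}|$. Both $\sum_i\alpha_i^3$ and $\sum_j\beta_j^3$ are at most
$\frac1k\sum|E_{ij}|^3$. Decompose $E_{ij}=\widehat E_{ij}+r_i+c_j-\bar r$, where $\bar r$ is the average of the $r_i$ and
$\widehat E$ is doubly centered.

Expanding the permanent along row $i$ gives $\frac1k\sum_jZ_{ij}\rho_{ij}=1$, so $|\frac1k\sum_j\rho_{ij}-1|\le C\alpha_i$.
The same holds for columns. Hence the terms $r_i+c_j-\bar r$ contribute at most
$$
C\sum_i(|r_i|+|\bar r|)\alpha_i+C\sum_j|c_j|\beta_j .
$$
This is of the claimed order, because $uv\le u^{3/2}+v^3$ for $u,v\ge0$ and $k|\bar r|^{3/2}\le\sum_i|r_i|^{3/2}$.

For the remaining term write $DE:=E_{ij}-E_{ij'}-E_{i'j}+E_{i'j'}$, and define $D\rho$ likewise. Then
\begin{equation}\label{dd}
\frac1k\sum_{i,j}\widehat E_{ij}(\rho_{ij}-1)\ =\ \frac1{4k^3}\sum_{i\ne i',\,j\ne j'}DE\cdot D\rho .
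\end{equation}
Let $Y$ be $Z$ without rows $i,i'$ and columns $j,j'$. Expanding along row $i'$ and column $j'$ gives
$$
\per Z^{i|j}=Z_{i'j'}\per Y+\sum_{p,s}Z_{i's}Z_{pj'}\per Y^{p|s},
$$
where $p$ and $s$ run over the rows and columns of $Y$. Combining four such identities yields
$$
\frac{\per Z}{k}\,D\rho\ =\ t\,DE\,\per Y+t^2\sum_{p,s}(E_{i's}-E_{is})(E_{pj'}-E_{pj})\per Y^{p|s}.
$$
By (\ref{minors}), $|D\rho|\le C|DE|/k+C(\alpha_i+\alpha_{i'})(\beta_j+\beta_{j'})$. Insert this in (\ref{dd}) and bound
each product of three factors by the sum of their cubes. The result is at most
$Ck^{-2}\sum|E_{ij}|^2+Ck^{-1}\sum|E_{ij}|^3$. \qed

\medskip
Let $\Pr_\theta$ be the law on permutations with density proportional to $e^{U+\theta N}$, and let $\Ex_\theta$ be its expectation.

\begin{Lemma}\label{lem4}
Suppose that $x$ exceeds a large absolute constant, $\Delta\le x$ and $|\theta|\le\theta_0$. Then there is a mixture $H$ of normal
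distributions, each with variance $x^2+O(L)$, such that
$$
\sup_u|\Pr_\theta(U\le u)-H(u)|\ \le\ C\,\frac{L+1}{x^3}.
$$
If $\Delta\le c$, then $H$ is a single normal distribution with mean $\frac56x^2+O(L)$.
\end{Lemma}

\noindent
{\bf Proof of Lemma~\ref{lem4}:} Note that $L\le x^{3/2}$ and that (\ref{basic}) applies. Put $\tau_0:=c_1x^2/L$ with a small constant
$c_1$ chosen below, so $\tau_0\ge1$ for large $x$. Fix $\tau\in[1,\tau_0]$. For complex $z$ with $|{\rm Re}\,z|\le\frac14$ and
$|{\rm Im}\,z|\le\tau$ let
$$
E(y):=e^{(1+z)f(y)+\theta y^2}-1,\qquad p(z):=\frac{(1+z)^2}2-\frac{1+z}6+\theta,\qquad y_\tau:=\min(\tau|y|,1).
$$
The real part of the exponent is at most $\frac54|y|-\frac1{24}y^2$, so $|E(y)|\le C$. Using this for $\tau|y|>1$ and Taylor's theorem for
$\tau|y|\le1$ gives
\begin{equation}\label{taylor}
\begin{gathered}
|E(y)|\le Cy_\tau,\qquad |E(y)-(1+z)y|\le C\tau^2y^2,\\
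|E(y)-(1+z)y-p(z)y^2|\le C\tau^2y^2y_\tau .
\end{gathered}
\end{equation}
Further, by (\ref{basic}),
$$
\langle y_\tau^3\rangle\ \le\ \langle\tau^2y^2y_\tau\rangle\ \le\ \tau^3L\ \le\ c_1^3x^6/L^2\ \le\ 8c_1^3n .
$$

Call a row or column {\sl heavy} if its average of $y_\tau$ exceeds a small constant $\delta_1$. By Jensen's inequality there are at most
$2\tau^3L/\delta_1^3$ heavy rows and columns. Condition on the set $\Gamma$ of those cells $(i,\pi(i))$ that lie in a heavy row or in
a heavy column. The rows and columns not used by $\Gamma$ form a $k\times k$ block. None of them is heavy, and
$n-k\le C\tau^3L\le n/2$ if $c_1$ is small compared to $\delta_1$. Choose $\delta_1$ so that, by (\ref{taylor}),
Lemma~\ref{lem3} applies to the restriction of $(E(y_{ij}))$ to this block. The claim is that the logarithm $G(z)$ in that
lemma satisfies
\begin{equation}\label{G}
G(z)\ =\ p(z)x^2+O(\tau^3L).
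\end{equation}

Since the entries are bounded, the main term in Lemma~\ref{lem3} is $\langle E(y)\rangle+O(n-k)$, which equals $p(z)x^2+O(\tau^3L)$
by (\ref{taylor}). The cubic error term is $O(\langle y_\tau^3\rangle)$. The quadratic one is $O(\tau^2x^2/n)$, and $x^2/n\le CL$ by
(\ref{basic}). For the row term write ${\rm av}_i$ for the average over the full row $i$. As ${\rm av}_i\,y=0$,
$$
|{\rm av}_i\,E(y)|\ \le\ C\min\bigl(1,{\rm av}_i\,\tau^2y^2\bigr)\ \le\ C\,{\rm av}_i\,y_\tau^2+C\min\bigl(1,{\rm av}_i\,\tau^2y^2y_\tau\bigr).
$$
Hence $|{\rm av}_i\,E(y)|^{3/2}\le C\,{\rm av}_i\,\tau^2y^2y_\tau$. The row average $r_i$ in the block differs from ${\rm av}_i\,E(y)$ by
$O((n-k)/n)$. So $\sum_i|r_i|^{3/2}\le C\tau^3L$. The columns are treated in the same way, which proves (\ref{G}).

Under $\Pr_\theta$, the conditional characteristic function of $U$ given $\Gamma$ is
$\exp\{{\rm i}tu_\Gamma+G({\rm i}t)-G(0)\}$, where $u_\Gamma$ is the contribution of the cells in $\Gamma$ to $U$.
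For $\frac18\le|t|\le\tau_0$ take $\tau=\max(1,|t|)$. Then $\tau^3L\le64c_1t^2x^2$ and
$p({\rm i}t)-p(0)=\frac56{\rm i}t-\frac12t^2$. If $c_1$ is small, averaging over $\Gamma$ gives
\begin{equation}\label{large}
|\Ex_\theta\, e^{{\rm i}tU}|\le e^{-t^2x^2/4},\qquad \tfrac18\le|t|\le\tau_0 .
\end{equation}
For $|t|\le\frac18$ take $\tau=1$. The function $G$ is holomorphic and is real for real $z$. So (\ref{G}) and Cauchy's estimates
on $|z|\le\frac14$ give
$$
G({\rm i}t)-G(0)={\rm i}t\mu_\Gamma-\tfrac12t^2s_\Gamma^2+O(L|t|^3)
$$
with real $\mu_\Gamma=\frac56x^2+O(L)$ and $s_\Gamma^2=x^2+O(L)$. Let $H$ be the mixture of the distributions
${\rm N}(u_\Gamma+\mu_\Gamma,s_\Gamma^2)$ with weights $\Pr_\theta(\Gamma)$. Its density is at most $C/x$ and its characteristic function
$\widehat H$ satisfies $|\widehat H(t)|\le e^{-t^2x^2/4}$. For $|t|\le\frac18$ one has
$|\Ex_\theta e^{{\rm i}tU}-\widehat H(t)|\le CL|t|^3e^{-t^2x^2/4}$. By (\ref{large}) and Esseen's smoothing inequality
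(Feller 1971, Section XVI.3), the supremum in the lemma is at most
$$
C\int_{-\tau_0}^{\tau_0}\frac{|\Ex_\theta e^{{\rm i}tU}-\widehat H(t)|}{|t|}\,dt+\frac{C}{x\tau_0}\ \le\ \frac{CL}{x^3}+Ce^{-cx^2}.
$$
If $\Delta\le\delta_1^4$, then Jensen's inequality shows that no row or column is heavy for $\tau=1$, so $\Gamma$ is empty. \qed

\medskip\noindent
{\bf The upper bound.} Since $\Delta\le x^2$, the bound holds for bounded $x$ once $C$ is large enough. So let $x$ be large.
Cauchy--Schwarz gives $T^2\le3n$, so one may assume $n\ge x^2/3$. Put $\eps:=\theta_0/5$.

{\sl Step 1: $|N|>\eps x^2$.} Write $v:=V^2/\sigma^2=1+N/x^2$ and $d^2:=(v+2)/3$, so that $T=W/(\sigma d)$.
By (\ref{wm}), $\theta\gamma-0.9w\le11\theta^2x^2$. Hence Lemma~\ref{lem2}, with an arbitrary $\lambda>0$ in place of $x$, gives
\begin{equation}\label{K}
\Ex\exp\bigl(\lambda W/\sigma-\lambda^2K\bigr)\le1,\qquad K:=\frac{d^2}2-\theta(v-1)+11\theta^2+Ch .
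\end{equation}
Take $\theta=\pm\eps/44$ and consider the event $\pm(v-1)>\eps$. There $11\theta^2+Ch\le|\theta||v-1|/2$, since $n$ is large, and
$d^2\le2|v-1|/\eps$. Thus $K\le(1-2\eta)d^2/2$ with $\eta:=|\theta|\eps/4$. If in addition $T\ge x$ and $t\le d\le(1+\eta)t$,
then $\lambda=x/t$ gives
$$
\lambda W/\sigma-\lambda^2K\ \ge\ x^2-\tfrac12(1-2\eta)(1+\eta)^2x^2\ \ge\ \tfrac12(1+3\eta^2)x^2 .
$$
The range $\frac23\le d^2\le e^{x^2}$ is covered by $Cx^2$ such intervals, and $\Pr(d^2>e^{x^2})\le e^{-x^2}$ because $\Ex d^2=1$.
Markov's inequality, (\ref{K}) and $\Delta\le x^2$ now give
\begin{equation}\label{far}
\Pr(T\ge x,\ |N|>\eps x^2)\ \le\ Cx^2e^{-(1+3\eta^2)x^2/2}\ \le\ \frac{C}{x^2}\,\Pb(x)\,e^{-c\Delta}.
\end{equation}

{\sl Step 2: $|N|\le\eps x^2$.} One has $1/n\le6\Delta/x^4$, by (\ref{basic}) if $\Delta\le x^2/2$ and by $n\ge x^2/3$ otherwise.
Since $h\le Cn^{-3/4}$, the last term in Lemma~\ref{lem2} is at most $C\Delta^{3/4}/x$, which is at most $w/20+C/x^2$ by Young's inequality.
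Put $u:=\frac56x^2-\frac34w$. Then for $|\theta|\le\theta_0$
\begin{equation}\label{M}
\Ex\, e^{U-u+\theta(N-\gamma)}\ \le\ M:=\exp\Bigl(-\frac{x^2}2-\frac w{10}+\frac C{x^2}\Bigr).
\end{equation}

Suppose $T\ge x$, $|N|\le\eps x^2$ and $U<u$. Then $R>\frac34w$ by (\ref{event}), so $|\gamma|<|N|$ by (\ref{wm}). Hence
$k:=\lfloor|N-\gamma|\rfloor+1$ satisfies $k\le2\eps x^2+1\le\theta_0x^2/2$. From $N^2\le\frac98\gamma^2+9(N-\gamma)^2$ and
$\frac98\cdot\frac{37}{59}<\frac34$ one gets $R\le\frac34w+k^2/x^2$. Therefore the event
$$
{\cal A}_k:=\{u-k^2/x^2\le U<u\}
$$
occurs, and for $\theta=\theta_0$ or $\theta=-\theta_0$
$$
U-u+\theta(N-\gamma)\ \ge\ -k^2/x^2+\theta_0(k-1)\ \ge\ \theta_0k/2-\theta_0 .
$$
A change of measure and (\ref{M}) yield
\begin{equation}\label{near}
\Pr(T\ge x,\ |N|\le\eps x^2)\ \le\ M\Bigl\{\Ex_0\bigl[e^{-(U-u)}1(U\ge u)\bigr]
+C\sum_{k\ge1}\sum_{\theta=\pm\theta_0}e^{-\theta_0k/2}\,\Pr_\theta({\cal A}_k)\Bigr\}.
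\end{equation}
The term in braces is at most $C$. If $\Delta>x$, then $w\ge cx$, and so (\ref{near}) is at most $\Pb(x)e^{-w/20}$.

If $\Delta\le x$, then Lemma~\ref{lem4} applies. Put $\zeta:=(L+1)/x^2$. The density of $H$ is at most $(1+C\zeta)/(\sqrt{2\pi}\,x)$, and the
function $t\mapsto e^{-t}1(t\ge0)$ has integral 1 and total variation 2. Hence
$$
\Ex_0\bigl[e^{-(U-u)}1(U\ge u)\bigr]\le\frac{1+C\zeta}{\sqrt{2\pi}\,x},\qquad \Pr_\theta({\cal A}_k)\le\frac{Ck^2\zeta}{x}.
$$
So the term in braces is at most $(1+C\zeta)/(\sqrt{2\pi}\,x)$. Finally,
$C\zeta\le C\sqrt\Delta/x+C/x^2\le w/20+C/x^2$ and $\phi(x)/x\le(1+x^{-2})\Pb(x)$.
Thus in both cases (\ref{near}) is at most $(1+C/x^2)\Pb(x)e^{-w/20}$. Adding (\ref{far}) proves the upper bound.

\medskip\noindent
{\bf The lower bound.} One may assume that $x$ is large and $\Delta$ is small, as the bound is trivial otherwise.
If $A$ and $B$ are positive $n\times n$ matrices and $B/n$ is doubly stochastic, then
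\begin{equation}\label{vdw}
\log\frac{\per A}{n!}\ \ge\ \frac1n\sum_{i,j}B_{ij}\log\frac{A_{ij}}{B_{ij}} .
\end{equation}
Indeed, by Sinkhorn~(1964) one can write $A_{ij}=s_it_jB'_{ij}$ with $s_i,t_j>0$ and $B'/n$ doubly stochastic. Then $\per B'\ge n!$ by the
van der Waerden inequality (Egorychev 1981, Falikman 1981), and (\ref{vdw}) follows from $\sum B_{ij}\log(B_{ij}/B'_{ij})\ge0$.

Take $A_{ij}:=e^{f(y_{ij})}$. Let $r_i$, $c_j$ and $\bar r$ be the row, column and overall averages of
$y'_{ij}:=y_{ij}1(|y_{ij}|\le\frac14)$. Since $(y_{ij})$ is doubly centered, $\sum_i|r_i|+\sum_j|c_j|\le C\Delta$. So
$B_{ij}:=1+y'_{ij}-r_i-c_j+\bar r$ lies in $[\frac12,\frac32]$, and $B/n$ is doubly stochastic. The right side of (\ref{vdw}) equals
$$
\langle e^{f(y)}-1\rangle-\frac1n\sum_{i,j}\Bigl(B_{ij}\log\frac{B_{ij}}{A_{ij}}-B_{ij}+A_{ij}\Bigr).
$$
The first term is $x^2/3+O(\Delta)$. A summand with $|y_{ij}|>\frac14$ is at most $Cy_{ij}^2$. Every other summand is at most
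$(B_{ij}-A_{ij})^2/A_{ij}\le C(y_{ij}^4+r_i^2+c_j^2+\bar r^2)$. Hence $\Ex e^U\ge\exp(x^2/3-C\Delta)$.
With $u_0:=\frac56x^2$, (\ref{event}) now gives
$$
\Pr(T\ge x)\ \ge\ \Pr(U\ge u_0)\ \ge\ e^{-x^2/2-C\Delta}\ \Ex_0\bigl[e^{-(U-u_0)}1(U\ge u_0)\bigr].
$$
In Lemma~\ref{lem4}, $H$ is normal with mean $u_0+O(L)$ and variance $x^2+O(L)$. Its density at $u_0+t$ is at least
$(1-C(1+L^2+t^2)/x^2)/(\sqrt{2\pi}\,x)$. So the last expectation is at least $(1-C(1+L^2)/x^2)/(\sqrt{2\pi}\,x)$.
The lower bound follows from $L^2\le x^2\Delta$ and $\phi(x)/x\ge\Pb(x)$. \qed

\subsection{Proof of Corollary~\ref{cor1}}

The law of $T({\bf b})$ is unchanged if $X_i$ is replaced by $X_{\pi(i)}$ for an independent uniform $\pi$. Given the $X_i$, the
resulting statistic is (\ref{Tdef}) for $a_{ij}=b_i(X_j-\Xb)$, or it is zero if all $X_i$ are equal. This proves (\ref{main}).
For this matrix $\Delta(x)$ is at most $x^4\sum_ib_i^4$ times the sample kurtosis, so it tends to zero in probability
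under the second set of assumptions. If $x\to\infty$, the second claim follows by taking the expectation of the positive part of the
lower bound in Theorem~\ref{thm1}. For bounded $x$ it follows from Lindeberg's theorem and the weak law of large numbers for weighted
sums, since $\max_i|b_i|\to0$. The general case reduces to these two along subsequences. \qed

\subsection{Proof of Proposition~\ref{weights}}

Let the $X_i$ be Bernoulli$(\lambda/m)$ and ${\bf b}=\pm{\bf b}^I$ with $|I|=m$; note that $-{\bf b}^I={\bf b}^{I^c}$.
Let first $n\to\infty$ and then $m\to\infty$. Then $K:=\sum_{i\in I}X_i$ becomes Poisson$(\lambda)$, and on $\{K=k\}$, $k\ge1$, the statistic
converges in probability to $\pm(k-\lambda)/\sqrt{pk+(1-p)\lambda}$. Take $k=\lambda(1+t)$ and let the sign be that of $t$.
Then the limit $x_0$ is positive, and for fixed small $t$ and $\lambda\to\infty$
$$
\frac{x_0^2}2=\lambda\Bigl(\frac{t^2}2-\frac{pt^3}2+O(t^4)\Bigr),\qquad
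-\log\Pr(K=k)=\lambda\Bigl(\frac{t^2}2-\frac{t^3}6+O(t^4)\Bigr)+O(\log\lambda).
$$
If $(\frac13-p)t>0$ and $|t|$ is small, the ratio of the second expression to the first has a limit smaller than 1.
Take $x=x_0-1$. \qed

\subsection{Proof of Proposition~\ref{explicit}}

Apply Lemma~\ref{lem1} to $A_{ij}=1+ta_{ij}+t^2a_{ij}^2/3$. The row averages are at least 1 and their product is at most
$e^{t^2\sigma^2/3}$. With (\ref{delyon}) this gives
$$
\Ex\exp\Bigl\{(1-h)tW-\frac{1+2h}6t^2V^2-\frac13t^2\sigma^2\Bigr\}\le1.
$$
The first claim follows with $t=\lambda/(1-h)$. The second is Markov's inequality with $\lambda=x/(\kappa_n\sigma)$. \qed

\subsection{Proof of Corollary~\ref{cor2}}

For $n>m$ and $i\le m$ let $g_{ij}$ be the average of the quantile function of $\xi_i$ over $(\frac{j-1}n,\frac jn)$, and let $g_{ij}:=0$ for $i>m$.
These step functions converge to the quantile functions in $L^2$. The rows of $(g_{ij})$ sum to zero, and the column averages $c_j$ satisfy
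$\sum_jc_j=0$ and $\sum_jc_j^2\le mB^2/n$. So $a_{ij}:=g_{ij}-c_j$ is doubly centered. Subtracting $c_j$ leaves $W$ unchanged and changes $V$ and $\sigma$
by at most $B\sqrt{m/n}$. As $n\to\infty$, $(g_{i\pi(i)})_{i\le m}$ converges in law to $(\xi_i)_{i\le m}$. Hence the statistic (\ref{Tdef})
converges in law to $T$. The quantities $\Delta(x)$ converge as well, because the derivative of $\min(y^4,y^2)$ is at most $4|y|$ in absolute value.
The limiting bounds are continuous in $x$, so they follow from Theorem~\ref{thm1} and the portmanteau theorem.

For the last claim let the $\xi_i$ be Rademacher variables, and let $x\to\infty$ be an atom of $T$ with $m\sim Kx^6$.
Stirling's formula gives $\Pr(T=z)=2m^{-1/2}\phi(z)(1+O(x^4/m))$ for the atoms $z\in[x,2x]$. As $\phi$ is convex there, the trapezoid rule shows that
the sum of $2m^{-1/2}\phi(z)$ over these atoms is at least $\Pb(x)-\Pb(2x-1)+m^{-1/2}\phi(x)$. Hence
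$$
\frac{\Pr(T\ge x)}{\Pb(x)}\ \ge\ 1+\frac{K^{-1/2}-C/K-o(1)}{x^2},
$$
and the numerator stays bounded away from zero if $K$ is a large constant. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Here constants may depend on $q$. The first step shows that fixing a cell of $\pi$ has a bounded effect on the scalar statistic.

\begin{Lemma}\label{lem5}
In the setting of (\ref{Tdef}) let $n\ge11$. Let $a'$ be obtained by deleting row $i$ and column $j$ and doubly centering the rest.
On the event $\pi(i)=j$, let $T'$ be the statistic (\ref{Tdef}) for $a'$ and the remaining permutation, with $T':=0$ if $a'=0$.
Then the positive parts satisfy $T_+^2\le(T'_+)^2+50$.
\end{Lemma}

\noindent
{\bf Proof of Lemma~\ref{lem5}:} Primes refer to $a'$. One has
$$
a'_{kl}=a_{kl}+\frac{a_{kj}+a_{il}}{n-1}+\frac{a_{ij}}{(n-1)^2},\qquad W=W'+\frac n{n-1}a_{ij}.
$$
Put $s:=\sum_{k\ne i}a_{kj}^2+\sum_{l\ne j}a_{il}^2$ and $V_0^2:=V^2-a_{ij}^2$. Since $a_{ij}^2\le(n-1)s$, Minkowski's inequality gives
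$V'\le V_0+3\sqrt s/(n-1)$. Therefore
$$
V'^2\ \le\ \Bigl(1+\frac9n\Bigr)V_0^2+\frac{(n+9)s}{(n-1)^2}\ \le\ \Bigl(1+\frac9n\Bigr)V_0^2+\frac{2s}{n-1}.
$$
Double centering is an orthogonal projection, so $(n-1)\sigma'^2\le n\sigma^2-s$. Hence the denominators $D$ and $D'$ of $T$ and $T'$ satisfy
$D'^2+a_{ij}^2/3\le(1+9/n)D^2$. By Cauchy--Schwarz,
$$
W\ \le\ T'_+D'+2|a_{ij}|\ \le\ \sqrt{(T'_+)^2+12}\ \sqrt{D'^2+a_{ij}^2/3}.
$$
So $T_+^2\le(1+9/n)((T'_+)^2+12)$, and the claim follows from $T'^2\le3n$. \qed

\medskip
After restricting to the range of ${\bf\Sigma}$ and making a linear transformation, one may assume ${\bf\Sigma}={\bf I}$.
Put ${\bf D}:=\frac13{\bf V}+\frac23{\bf I}$ and $S^2:={\bf W}^T{\bf D}^{-1}{\bf W}$. For $\lambda\in\R^q\setminus\{0\}$, the ratio
$T_\lambda:=\lambda^T{\bf W}/\sqrt{\lambda^T{\bf D}\lambda}$ is the statistic (\ref{Tdef}) for the matrix $(\lambda^Ta_{ij})$, and
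$S=\max_\lambda T_\lambda\le\sqrt{3n}$. So one may assume that $x$, and hence $n$, is large.

Let $\Gamma$ be a set of $k\le q$ cells in distinct rows and columns, and write $\Gamma\subset\pi$ if $\pi(i)=j$ for all $(i,j)\in\Gamma$.
Applying Lemma~\ref{lem5} $k$ times and then Theorem~\ref{thm1} gives
\begin{equation}\label{cond}
\Pr\bigl(T_\lambda\ge x-1/x\mid\Gamma\subset\pi\bigr)\ \le\ C\,\Pb\bigl(\sqrt{x^2-2-50q}\bigr)\ \le\ C\,\Pb(x).
\end{equation}
Now $T_\lambda$ equals $S$ times the cosine of the angle between ${\bf D}^{1/2}\lambda$ and ${\bf D}^{-1/2}{\bf W}$. The set of $\lambda$ for which this angle is
at most $1/x$ and $|{\bf D}^{1/2}\lambda|\le1$ has volume at least $cx^{1-q}(\det{\bf D})^{-1/2}$, and it lies in $\{|\lambda|\le2\}$. Hence
\begin{equation}\label{cone}
1(S\ge x)\ \le\ Cx^{q-1}\sqrt{\det{\bf D}}\int_{|\lambda|\le2}1(T_\lambda\ge x-1/x)\,d\lambda .
\end{equation}
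The Cauchy--Binet formula and Hadamard's inequality give
$$
\sqrt{\det{\bf D}}\ \le\ \det({\bf I}+{\bf V})\ \le\ \sum_{|\Gamma|\le q}1(\Gamma\subset\pi)\prod_{(i,j)\in\Gamma}|a_{ij}|^2 .
$$
Insert this in (\ref{cone}), take expectations, and use (\ref{cond}) and $\sum_{i,j}|a_{ij}|^2=nq$:
$$
\Pr(S\ge x)\ \le\ Cx^{q-1}\Pb(x)\sum_{k=0}^q\frac{(nq)^k}{k!}\,\frac{(n-k)!}{n!}\ \le\ Cx^{q-1}\Pb(x).
$$
This is the order of $\Pr(\chi_q^2\ge x^2)$. \qed

\subsection{Proof of Theorem~\ref{thm3}}

The level follows from (\ref{main}) and the union bound. For the power one may assume $\sigma=1$ and $\Ex\eps_1=0$. Constants may now depend on
$\alpha$, $\eta$ and the noise distribution. Put $m:=|I|$, choose $\ell$ with $2^\ell\le m<2^{\ell+1}$, and write $\lambda:=\lambda_\ell\to\infty$.
Since $\#{\cal J}_\ell\le2\lambda^2e^\lambda$ and $\ell_0-\ell=O(\lambda)$,
$$
z_\ell\ \le\ \sqrt{2\lambda+O(\log\lambda)}\ =\ \sqrt{2\log(n/m)}+o(1).
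$$
There is $J\in{\cal J}_\ell$ with $J\subset I$ and $|J|\ge m(1-2/\lambda)$. The numerator of $T({\bf b}^J)$ is $A\mu+Z$, where
$$
A\ \ge\ \sqrt{|J|}\,(1-m/n)\ \ge\ \sqrt m\,(1-O(1/\lambda)),\qquad Z:=\sum_ib_i^J\eps_i=O_P(1).
$$
The squared denominator is $\sum_iw_i(\mu g_i+\eps_i-\bar\eps)^2$, where $g_i:=1(i\in I)-m/n$ and the weights
$w_i:=\frac13(b_i^J)^2+\frac2{3n}$ sum to 1 and are $O(1/m)$. It is at most $1+\xi+2\mu^2$, where
$$
\xi:=\Bigl|\sum_iw_i(\eps_i-\bar\eps)^2-1\Bigr|+\Bigl(\sum_iw_ig_i(\eps_i-\bar\eps)\Bigr)^2 .
$$
Here $\xi=o_P(1)$ by the weak law of large numbers, and $\xi=O_P(m^{-1/2})$ in case (b) by Chebyshev's inequality.
The scan rejects if $(A\mu-|Z|)/\sqrt{1+\xi+2\mu^2}\ge z_\ell$. This ratio is increasing in $\mu$, so one may decrease $\mu$ until
$\mu^2m=O(\lambda)$ while keeping the assumption in (a) or (b). The ratio is then at least
$$
\mu\sqrt m-O\Bigl(\sqrt\lambda\,\Bigl(\frac1\lambda+\frac\lambda m+\xi\Bigr)\Bigr)-|Z| .
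$$
The subtracted terms are $o_P(\sqrt\lambda)$ in case (a) and $O_P(1)$ in case (b). In both cases the ratio exceeds $z_\ell$ with probability
tending to 1. \qed

\subsection*{References}

\begin{description}
\item Arias-Castro, E., Castro, R.M., T\'anczos, E. and Wang, M. (2018). Distribution-free detection of structured anomalies:
permutation and rank-based scans. {\sl J. Amer. Statist. Assoc.} {\bf 113}, 789--801.
\item Barber, R.F. (2024). Hoeffding and Bernstein inequalities for weighted sums of exchangeable random variables.
{\sl Electron. Commun. Probab.} {\bf 29}. arXiv:2404.06457.
\item Barvinok, A. (2017). Approximating permanents and hafnians. {\sl Discrete Analysis} 2017:2. arXiv:1601.07518.
\item Bentkus, V.K. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables.
{\sl Bernoulli} {\bf 21}, 1231--1237.
\item Bercu, B. and Touati, T. (2019). New insights on concentration inequalities for self-normalized martingales.
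{\sl Electron. Commun. Probab.} {\bf 24}. arXiv:1810.10590.
\item Chang, J., Shao, Q.-M. and Zhou, W.-X. (2016). Cram\'er-type moderate deviations for Studentized two-sample $U$-statistics
with applications. {\sl Ann. Statist.} {\bf 44}, 1931--1956.
\item Chen, L.H.Y., Fang, X. and Shao, Q.-M. (2013). From Stein identities to moderate deviations. {\sl Ann. Probab.} {\bf 41}, 262--293.
\item de la Pe\~na, V.H., Lai, T.L. and Shao, Q.-M. (2009). {\sl Self-Normalized Processes}. Springer, Berlin.
\item Delyon, B. (2009). Exponential inequalities for sums of weakly dependent variables. {\sl Electron. J. Probab.} {\bf 14}, 752--779.
\item D\"umbgen, L. and Spokoiny, V.G. (2001). Multiscale testing of qualitative hypotheses. {\sl Ann. Statist.} {\bf 29}, 124--152.
\item Efron, B. (1969). Student's $t$-test under symmetry conditions. {\sl J. Amer. Statist. Assoc.} {\bf 64}, 1278--1302.
\item Egorychev, G.P. (1981). The solution of van der Waerden's problem for permanents. {\sl Adv. Math.} {\bf 42}, 299--305.
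\item Falikman, D.I. (1981). Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix.
{\sl Mat. Zametki} {\bf 29}, 931--938.
\item Feller, W. (1971). {\sl An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York.
\item Gao, L., Shao, Q.-M. and Shi, J. (2022). Refined Cram\'er-type moderate deviation theorems for general self-normalized sums
with applications to dependent random variables and winsorized mean. {\sl Ann. Statist.} {\bf 50}, 673--697.
\item Hoeffding, W. (1951). A combinatorial central limit theorem. {\sl Ann. Math. Statist.} {\bf 22}, 558--566.
\item Hu, Z., Robinson, J. and Wang, Q. (2007). Cram\'er-type large deviations for samples from a finite population.
{\sl Ann. Statist.} {\bf 35}, 673--696.
\item Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables.
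{\sl Ann. Probab.} {\bf 31}, 2167--2215.
\item Lee, S. and Kim, I. (2026). A sharper Hoeffding bound for weighted sums of exchangeable random variables. arXiv:2608.04900.
\item Liu, S.-H. and Zhang, Z.-S. (2023). Cram\'er-type moderate deviations under local dependence. {\sl Ann. Appl. Probab.} {\bf 33}, 4747--4797.
\item Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition.
{\sl Ann. Statist.} {\bf 22}, 357--368.
\item Pinelis, I. (2012). An asymptotically Gaussian bound on the Rademacher tails. {\sl Electron. J. Probab.} {\bf 17}, 1--22.
\item Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. {\sl J. Combin. Theory Ser. A} {\bf 77}, 161--164.
\item Sinkhorn, R. (1964). A relationship between arbitrary positive matrices and doubly stochastic matrices.
{\sl Ann. Math. Statist.} {\bf 35}, 876--879.
\item Talagrand, M. (1995). The missing factor in Hoeffding's inequalities. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 31}, 689--702.
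\item Walther, G. (2022). Tail bounds for empirically standardized sums. {\sl Electron. J. Statist.} {\bf 16}.
\item Walther, G. and Perry, A. (2022). Calibrating the scan statistic: finite sample performance versus asymptotics.
{\sl J. R. Stat. Soc. Ser. B} {\bf 84}. arXiv:2008.06136.
\end{description}

\end{document}
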